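\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\title{Restricted sumset sizes are not unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of different sums of $h$ distinct elements of a finite set $A$ of integers is symmetric about $h=|A|/2$. We show that it need not be unimodal in $h$, and that the smallest counterexamples have eight elements. We then construct sets for which the number of peaks is linear in $|A|$, and sets for which the middle term is smaller than an earlier term by a constant factor.
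\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a set of $n$ integers. For $0\le h\le n$, the \emph{restricted sumset} $h^\wedge A$ is the set of sums of $h$ distinct elements of $A$. Let $s_h(A)$ denote its size. Passing to complements shows that $s_h(A)=s_{n-h}(A)$. The basic question about the shape of this symmetric sequence is whether it rises until it reaches the middle.

\begin{question}\label{q:main}
Is the sequence $(s_h(A))_{0\le h\le n}$ unimodal for every set $A$ of $n$ integers? Equivalently, is it always true that
\[
s_0(A)\le s_1(A)\le\dots\le s_{\lfloor n/2\rfloor}(A)\,?
\]
\end{question}

When summands may be repeated, monotonicity in $h$ is immediate, since one can add a fixed element to every sum. For restricted sums this argument breaks down, because the fixed element may already be in use. Question~\ref{q:main} belongs to the study of the possible sizes of sumsets and restricted sumsets, for which we refer to the problem collections of Nathanson \cite{NatVI,NatInv} and Bajnok \cite{Bajnok}. For unrestricted sums, Nathanson's questions on how the sumset sizes of different sets can oscillate against one another were answered by Kravitz \cite{Kravitz}.

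The two extreme cases point to a positive answer. We always have
\[
h(n-h)+1\le s_h(A)\le\binom nh ,
\]
where the lower bound is attained by arithmetic progressions and the upper bound by sets with distinct subset sums; see \cite{Nat95}. Both bounds are log-concave in $h$. The analogue of the lower bound modulo a prime is the theorem of Dias da Silva and Hamidoune \cite{DH}.

The closest earlier result that we know is due to Girard, Griffiths and Hamidoune \cite{GGH}. They proved that in any abelian group $s_h(A)\ge s_1(A)$ for $2\le h\le n-2$, unless $h\in\{2,n-2\}$ and $A$ is a coset of an elementary $2$-subgroup. The exception shows that unimodality can fail in the presence of torsion: the Klein four-group gives the sequence $1,4,3,4,1$. It has no direct counterpart in $\Z$, where $s_2(A)\ge 2n-3$.

We answer Question~\ref{q:main} in the negative, find the smallest size of a counterexample, and show that the failure can be both frequent and deep.

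\begin{theorem}\label{thm:main}
The sequence $(s_h(A))_h$ need not be unimodal. More precisely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is unimodal for every set of at most seven integers, while for $A=\{0,1,2,3,6,7,8,9\}$ it is
\[
1,\ 8,\ 17,\ 22,\ 21,\ 22,\ 17,\ 8,\ 1 .
\]
\item For every positive multiple $n$ of $16$, there is a set of $n$ integers for which it has at least $\lfloor n/960\rfloor$ peaks.
\item For infinitely many even $n$, there are a set $A$ of $n$ integers and an index $h=(2/5+o(1))\,n$ such that
\[
s_h(A)\ge\Bigl(\frac{48}{47}-o(1)\Bigr)\,s_{n/2}(A).
\]
\end{enumerate}
\end{theorem}

On the other hand, each individual inequality in Question~\ref{q:main} has exceptions only among sets of bounded size.

\begin{theorem}\label{thm:fixed}
For every $h\ge1$ there is an integer $n_0(h)$ such that $s_h(A)<s_{h+1}(A)$ for every finite set $A\subseteq\Z$ with $\abs A\ge n_0(h)$.
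\end{theorem}

For part (ii) we start from a set whose sequence has a single dip, and take direct sums which turn the dip into a long oscillation. Direct sums were also used to multiply a local defect by Divoux, Larson, Lowen and Wang \cite{DLLW}, in the setting of flats of matroids. For part (iii) we enlarge the Klein four-group example until its defect is spread over many values of $h$, and then lift it to the integers.

\subsection*{Overview of later sections.}
Section~\ref{sec:prelim} fixes notation and describes the idea behind the constructions. Section~\ref{sec:gap} gives the sets with a single dip, and Section~\ref{sec:sums} treats their direct sums. Section~\ref{sec:lifts} contains the example in a finite group and the lifting construction. Section~\ref{sec:small} deals with small $h$ and proves Theorem~\ref{thm:fixed}. We assemble the proof of Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

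\section{Preliminaries}\label{sec:prelim}

For integers $a\le b$ we write $[a,b]$ for the set of integers from $a$ to $b$. We write $jB$ for the set of sums of $j$ elements of $B$ with repetition allowed, so that $0B=\{0\}$. An index $h$ is a \emph{peak} of a sequence $(s_h)_h$ if $s_{h-1}<s_h>s_{h+1}$.

We use two elementary facts. First, finite nonempty sets $X,Y\subseteq\Z$ satisfy $\abs{X+Y}\ge\abs X+\abs Y-1$. Second, for $0\le j\le m$, the set $j^\wedge[0,m-1]$ is the whole interval
\[
\Bigl[\tbinom j2,\ j(m-1)-\tbinom j2\Bigr],
\]
because one can pass from the $j$ smallest elements to the $j$ largest by increasing one element at a time by $1$.

The definition of $s_h(A)$ makes sense in any abelian group, and it is unchanged by translations of $A$ and by injective homomorphisms. We may also work with lattice points in place of integers, by the following standard observation (see, e.g., \cite{NatLat}). Let $A\subseteq\Z^d$ be finite, and let $M$ be more than twice the absolute value of every coordinate of every subset sum of $A$. The homomorphism $\varphi(x)=\sum_i x_iM^{i-1}$ is injective on these subset sums. Hence
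\begin{equation}\label{eq:embed}
\abs{\varphi(A)}=\abs A\qquad\text{and}\qquad s_h(\varphi(A))=s_h(A)\quad\text{for all }h.
\end{equation}

A small defect in $(s_h)_h$ is usually hidden by the overall curvature of the sequence. Both of our larger constructions therefore make the top of the sequence almost flat. In Section~\ref{sec:sums}, the set is a union of pairs $\{b,-b\}$, so a sum of $h$ elements is usually also a sum of $h+2$ elements. Near the middle, what remains is a comparison between even and odd $h$. In Section~\ref{sec:lifts}, the sums fill a finite group before $h$ reaches the middle, so any elements lost afterwards produce a decrease.

\section{Progressions with a gap}\label{sec:gap}

For integers $m\ge4$ and $0\le g\le m-2$, let
\[
A(m,g)=[0,m-1]\cup[m+g,\,2m+g-1].
\]
This is an interval from which the $g$ middle elements have been removed. Away from $h=1$ and $h=2m-1$, the gap leaves holes in the restricted sumset only when $h=m$.

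\begin{lemma}\label{lem:gap}
The set $A=A(m,g)$ satisfies
\[
s_h(A)=h(2m+g-h)+1\quad(2\le h\le m-1),\qquad s_m(A)=m(m+g)+1-2g .
\]
\end{lemma}

\begin{proof}
Fix $2\le h\le m$. For $0\le j\le h$, the sums which use $j$ elements of the upper block and $h-j$ elements of the lower block form an interval $I_j$, with
\begin{align*}
\min I_j&=j(m+g)+\tbinom j2+\tbinom{h-j}2,\\
\max I_j&=j(2m+g-1)-\tbinom j2+(h-j)(m-1)-\tbinom{h-j}2 .
\end{align*}
Both endpoints increase with $j$, and $\max I_h-\min I_0=h(2m+g-h)$. For $0\le j\le h-1$, subtracting the formulas gives
\[
\delta_j:=\min I_{j+1}-\max I_j-1=g-(h-1)(m-h)-2j(h-1-j).
\]
Therefore
\[
s_h(A)=h(2m+g-h)+1-\sum_{j=0}^{h-1}\max(\delta_j,0).
\]
If $h\le m-1$, then $(h-1)(m-h)\ge m-2\ge g$, so no $\delta_j$ is positive. If $h=m$, then $\delta_0=\delta_{m-1}=g$, and every other $\delta_j$ is at most $g-2(m-2)\le0$.
\end{proof}

\section{Direct sums}\label{sec:sums}

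Throughout this section, $B$ is a set of $m$ positive odd integers. A \emph{signed sum} of $B$ is an integer of the form
\[
z=\sum_{b\in B}\varepsilon_b\,b,\qquad \varepsilon_b\in\{-1,0,1\}.
\]
Let $w(z)$ be the least number of nonzero coefficients in such an expression. Since the elements of $B$ are odd, the number of nonzero coefficients in any expression for $z$ has the parity of $z$. Put
\[
P(x)=\sum_z x^{w(z)},
\]
where $z$ runs over the distinct signed sums. This is a polynomial of degree at most $m$. For $K\ge1$, let $e_1,\dots,e_K$ be the standard basis of $\Z^K$, and consider the set
\[
A_K=\{\pm b\,e_i: b\in B,\ 1\le i\le K\},
\]
which has $2mK$ elements.

\begin{lemma}\label{lem:sum}
Write $P(x)^K=\sum_j p_jx^j$. For $0\le h\le mK$ we have
\[
s_h(A_K)=p_h+p_{h-2}+p_{h-4}+\cdots .
\]
\end{lemma}

\begin{proof}
The subset sums of $A_K$ are the vectors $z=(z_1,\dots,z_K)$ whose coordinates are signed sums of $B$. Put $w(z)=\sum_iw(z_i)$, so that $p_j$ is the number of such vectors with $w(z)=j$. We claim that $z\in h^\wedge A_K$ if and only if $w(z)\le h$ and $w(z)\equiv h\pmod 2$.

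Suppose that $z$ is the sum of an $h$-element subset. Discarding the pairs $\{be_i,-be_i\}$ contained in this subset leaves an expression for $z$ with $h-2u$ terms, for some $u\ge0$. Thus $w(z)\le h$, and $w(z)\equiv h-2u\equiv h\pmod2$.

Conversely, take an expression for $z$ with $w(z)$ terms. It leaves $mK-w(z)$ pairs untouched. Since $h\le mK$, we can add $(h-w(z))/2$ of these pairs to obtain an $h$-element subset with sum $z$.
\end{proof}

We now choose $B$ so that $\abs{P(-1)}$ exceeds the coefficient of $x^m$ in $P$. The difference between even and odd $h$ then dominates on a range of length proportional to $K$.

\begin{lemma}\label{lem:osc}
Let $B=\{7,9,11,\dots,21\}$, and put $N=8K$ and $L=\lfloor K/60\rfloor$. For $N-L\le h\le N+L+1$, the difference $s_h(A_K)-s_{h-1}(A_K)$ is nonzero and has sign $(-1)^{h+K}$.
\end{lemma}

\begin{proof}
Here $m=8$, and $A_1$ is the image of $A(8,6)$ under $x\mapsto2x-21$. Lemma~\ref{lem:gap} gives
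\[
s_6(A_1)=97,\qquad s_7(A_1)=106,\qquad s_8(A_1)=101 .
\]
By Lemma~\ref{lem:sum} with $K=1$, the coefficient of $x^8$ in $P$ is $101-97=4$, and
\[
P(1)=101+106=207,\qquad P(-1)=101-106=-5 .
\]
The coefficients of $P$ are nonnegative, so for $\lambda=406$ we have
\[
P(\lambda)\le4\lambda^8+203\lambda^7=\tfrac92\,\lambda^8 .
\]

Let $N-L\le h\le N$. Since $406<(10/9)^{60}$, we obtain
\[
\sum_{j>h}p_j\le\lambda^{-h}P(\lambda)^K\le\bigl(\tfrac92\bigr)^K\lambda^{N-h}\le\bigl(\tfrac92\bigr)^K406^{K/60}<5^K .
\]
On the other hand, Lemma~\ref{lem:sum} gives
\[
s_h(A_K)-s_{h-1}(A_K)=\sum_{j\le h}(-1)^{h-j}p_j=(-1)^h\Bigl((-5)^K-\sum_{j>h}(-1)^jp_j\Bigr).
\]
This has sign $(-1)^{h+K}$. The range $N+1\le h\le N+L+1$ follows from the symmetry $s_h(A_K)=s_{2N-h}(A_K)$.
\end{proof}

\section{Lifts from finite groups}\label{sec:lifts}

Let $S$ be a finite sequence in an abelian group, with repetitions allowed. We write $\Sigma_h(S)$ for the set of sums of $h$ terms of $S$ with distinct indices. This set is empty if $h$ is negative or exceeds the length of $S$.

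For $t\ge1$, let $S_t$ be the sequence of length $20t$ in $(\Z/4t\Z)^3$ which consists of $5t$ copies of each of
\[
g_0=(0,0,0),\qquad g_1=(0,1,1),\qquad g_2=(1,0,1),\qquad g_3=(1,1,0).
\]
Modulo $2$, these four vectors form a Klein four-group. All sums of terms of $S_t$ lie in the subgroup $H$ of vectors with even coordinate sum, which has order $32t^3$.

\begin{lemma}\label{lem:cavity}
We have $\Sigma_{8t}(S_t)=H$. On the other hand, if $t\to\infty$ and $0\le w=o(t)$, then
\[
\Bigl|\bigcup_{\abs{h-10t}\le w}\Sigma_h(S_t)\Bigr|\le\Bigl(\frac{47}{48}+o(1)\Bigr)\abs H .
\]
\end{lemma}

\begin{proof}
Regard the $g_i$ as vectors in $\Z^3$, and let $v\in\Z^3$ have even coordinate sum. The equations $\sum_iu_ig_i=v$ and $\sum_iu_i=h$ have the unique solution
\begin{equation}\label{eq:u}
u_0=h-\frac{v_1+v_2+v_3}2,\qquad u_i=\frac{v_j+v_k-v_i}2\quad\bigl(\{i,j,k\}=\{1,2,3\}\bigr),
\end{equation}
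and this solution is integral. So a class in $H$ belongs to $\Sigma_h(S_t)$ if and only if it has a representative $v$ for which all four numbers \eqref{eq:u} lie in $[0,5t]$. Let
\[
\mathcal E=\{(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1)\}.
\]

First let $h=8t$, and write $v=(4t,4t,4t)+x$. The numbers \eqref{eq:u} become $2t-\frac12\,\varepsilon\cdot x$ for $\varepsilon\in\mathcal E$, so the condition is
\begin{equation}\label{eq:cover}
-6t\le\varepsilon\cdot x\le4t\qquad\text{for all }\varepsilon\in\mathcal E .
\end{equation}
We show that every $x\in[-2t,2t]^3$ is congruent modulo $4t$ to a solution of \eqref{eq:cover}. Permuting the coordinates and changing two signs at a time both preserve $\mathcal E$ and the lattice $4t\Z^3$. We may therefore assume that $x=\pm(a,b,c)$ with $2t\ge a\ge b\ge c\ge0$.

\textit{Case 1}: $x=-(a,b,c)$. The four products $\varepsilon\cdot x$ are
\[
-a-b-c,\qquad -a+b+c,\qquad a-b+c,\qquad a+b-c .
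\]
They lie in $[-6t,0]$, $[-2t,2t]$, $[0,2t]$ and $[0,4t]$ respectively, so \eqref{eq:cover} holds.

\textit{Case 2}: $x=(a,b,c)$. Replace $x$ by $(a-4t,b,c)$. The four products are
\[
a+b+c-4t,\qquad a-b-c-4t,\qquad 4t-a+b-c,\qquad 4t-a-b+c .
\]
They lie in $[-4t,2t]$, $[-6t,-2t]$, $[0,4t]$ and $[0,4t]$ respectively, so \eqref{eq:cover} holds again. This proves that $\Sigma_{8t}(S_t)=H$.

Now let $\abs{h-10t}\le w$, and write $v=(5t,5t,5t)+x$. If the numbers \eqref{eq:u} lie in $[0,5t]$, then $\abs{\varepsilon\cdot x}\le5t+2w$ for every $\varepsilon\in\mathcal E$. As $\mathcal E\cup-\mathcal E$ contains all eight sign vectors, this says that
\[
\abs{x_1}+\abs{x_2}+\abs{x_3}\le5t+2w .
\]
Reducing $x$ modulo $4t$ into $[-2t,2t]^3$ does not increase the left side. So the size of the union in the lemma is at most the number of points of $[-2t,2t]^3$ which satisfy this inequality and have $x_1+x_2+x_3\equiv t\pmod2$.

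The real region $\{\abs{x_i}\le2,\ \sum_i\abs{x_i}\le5\}$ is a cube of volume $64$ with eight corner simplices of volume $1/6$ removed. Its volume is $64\cdot\frac{47}{48}$. The parity condition selects a coset of a lattice of index two, so the number of points is $\bigl(\frac{47}{48}+o(1)\bigr)\,32t^3$.
\end{proof}

The next construction removes both the torsion and the repetitions, by adding a few elements whose sums fill a very large box. The price is that it blurs the index $h$. This would erase a dip at a single index, but it does little harm to the wide dip of Lemma~\ref{lem:cavity}.

\begin{lemma}\label{lem:lift}
Let $S$ be a sequence of length $\ell$ in $(\Z/q\Z)^3$, let $c\ge1$ be an integer, and put $n=\ell+8c$. There is a set $A\subseteq\Z^4$ with $n$ elements such that, for $0\le h\le n$,
\[
2^{4c}\,\abs{\Sigma_{h-4c}(S)}\ \le\ s_h(A)\ \le\ (2^c+2n^2)^4\,\Bigl|\bigcup_{j=0}^{8c}\Sigma_{h-j}(S)\Bigr| .
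\]
\end{lemma}

\begin{proof}
Let $\pi:\Z^4\to(\Z/q\Z)^3$ reduce the first three coordinates modulo $q$ and forget the last. Its kernel has the basis
\[
f_1=qe_1,\qquad f_2=qe_2,\qquad f_3=qe_3,\qquad f_4=e_4 .
\]
Lift the $i$-th term of $S$ to $\gamma_i\in[0,q-1]^3$, and put $a_i=(\gamma_i,i)$. For each $r\in[1,4]$ and $k\in[0,c-1]$, add a pair of points
\[
y\,e_4\qquad\text{and}\qquad y\,e_4+2^kf_r ,
\]
where $y=y_{r,k}\in[1,2n]$ is chosen so that both points are new. This is possible because each of the fewer than $n$ earlier points excludes at most two values of $y$. Let $A$ consist of $a_1,\dots,a_\ell$ and these $4c$ pairs. The pairs lie in the kernel of $\pi$.

For the lower bound, fix an element of $\Sigma_{h-4c}(S)$, and choose $h-4c$ of the $a_i$ whose sum maps to it. Add one point from each pair. By uniqueness of binary expansions, the $2^{4c}$ choices give different sums, all in the same fiber of $\pi$.

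For the upper bound, an $h$-element subset of $A$ contains some number $j\le8c$ of points from the pairs, so its sum maps into $\Sigma_{h-j}(S)$. It remains to bound the number of subset sums in one fiber. Each of the first three coordinates of a subset sum lies in $[0,q(\ell+2^c)-1]$, and so takes at most $\ell+2^c$ values in a given residue class modulo $q$. The last coordinate lies in $[0,2n^2+2^c-1]$. Thus a fiber contains at most $(2^c+2n^2)^4$ subset sums.
\end{proof}

\section{Few summands}\label{sec:small}

We first show that the sequence cannot decrease before the middle any earlier than it does in Theorem~\ref{thm:main}(i).

\begin{lemma}\label{lem:two}
Every set $A$ of $n\ge6$ integers satisfies $s_2(A)\le s_3(A)$.
\end{lemma}

\begin{proof}
Let the elements of $A$ be $a_1<\dots<a_n$, and put $X=2^\wedge(A\setminus\{a_n\})$. Let $r$ be the number of indices $v\le n-1$ with $a_n+a_v\in X$. Then
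\[
s_2(A)=\abs X+n-1-r .
\]
The three smallest elements of $X$ are
\[
x_1=a_1+a_2,\qquad x_2=a_1+a_3,\qquad x_3=\min(a_2+a_3,\ a_1+a_4).
\]
Since $n-1>4$, the set $3^\wedge A$ contains the $n-1$ distinct numbers
\[
x_1+a_3<x_1+a_4<\dots<x_1+a_{n-1}<x_2+a_{n-1}<x_3+a_{n-1}.
\]
It also contains $a_n+X$. The first $n-3$ of the displayed numbers are smaller than $\min(a_n+X)$. So it suffices to show that at most $r$ of the last two belong to $a_n+X$.

Put $d=a_n-a_{n-1}$. For $i\in\{2,3\}$, we have $x_i+a_{n-1}\in a_n+X$ exactly when $d=x_i-x_j$ for some $j<i$. The pairs defining $x_i$ and $x_j$ share an element, so in this case $d=a_u-a_v$ with $v<u\le4$. Then $a_n+a_v=a_{n-1}+a_u\in X$, and $r\ge1$.

If both numbers belong to $a_n+X$, then $d=x_2-x_1$. As $x_3-x_1>d$, we must also have $d=x_3-x_2$. The first equation gives $v=2$, and the second gives $v=1$ or $v=3$. Hence $r\ge2$.
\end{proof}

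For general fixed $h$ we use a standard almost-periodicity argument. If the restricted sumset did not grow, it would be nearly invariant under too many translations.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Define $N_0=1$ and $N_{i+1}=32h(hN_i)^h$, and put $n_0(h)=hN_{2h}+2$. Let $\abs A\ge n_0(h)$, write $X=h^\wedge A$, and suppose that $s_{h+1}(A)\le\abs X$.

For each $x\in X$, fix an $h$-element subset $R(x)\subseteq A$ with sum $x$. For $a\in A$, let $\nu(a)$ be the proportion of those $x\in X$ for which $a\in R(x)$. Then $\sum_a\nu(a)=h$. For $z\in\Z$, put
\[
\norm z=\frac{\abs{(X+z)\setminus X}}{\abs X}.
\]
This function is subadditive. Since $\sum_z\abs{(X+z)\cap X}=\abs X^2$, there are at most $2\abs X$ integers $z$ with $\norm z\le1/2$.

For each $a\in A$, at least $(1-\nu(a))\abs X$ elements of $X+a$ lie in $(h+1)^\wedge A$. By assumption the latter set has at most $\abs X$ elements. So $X+a$ and $X+b$ share at least $(1-\nu(a)-\nu(b))\abs X$ elements, that is,
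\begin{equation}\label{eq:norm}
\norm{a-b}\le\nu(a)+\nu(b)\qquad\text{for all }a,b\in A .
\end{equation}

Consider the $2h$ disjoint sets
\[
W_i=\{a\in A:1/N_{i+1}<\nu(a)\le1/N_i\},\qquad0\le i<2h .
\]
Each $R(x)$ meets at most $h$ of them. Hence we can fix $i$ such that $R(x)\cap W_i=\emptyset$ for at least half of all $x\in X$. Put
\[
C=\{a:\nu(a)>1/N_i\},\qquad B=\{a:\nu(a)\le1/N_{i+1}\},\qquad M=(hN_i)^h .
\]
We have $\abs C<hN_i$, so $C$ has at most $M$ subsets of size at most $h$. Similarly $\abs{A\setminus B}<hN_{2h}$, so $\abs B\ge2$. If $R(x)\subseteq C\cup B$, then $x$ is the sum of one of those subsets of $C$ and an element of $kB$, where $k\le h$ is determined by the subset. Since $\abs{kB}\le\abs{hB}$, it follows that
\[
\abs X\le2M\abs{hB}.
\]

Let $j=8Mh=N_{i+1}/4$ and fix $b\in B$. By \eqref{eq:norm} and subadditivity, every $z$ in the translate $jB-jb$ satisfies $\norm z\le2j/N_{i+1}=1/2$. Therefore
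\[
\abs{jB}\le2\abs X\le4M\abs{hB}.
\]
But $jB$ is the sum of $8M$ copies of $hB$, and $\abs{hB}\ge2$, so
\[
\abs{jB}\ge8M(\abs{hB}-1)+1>4M\abs{hB}.
\]
This contradiction completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) For a nonempty set $A$ of $n$ integers we have $s_0(A)=1\le n=s_1(A)$, and $s_1(A)\le2n-3\le s_2(A)$ when $n\ge3$. Together with Lemma~\ref{lem:two}, this shows that the sequence is nondecreasing up to $h=\lfloor n/2\rfloor$ whenever $n\le7$. By symmetry it is then unimodal. The set in the statement is $A(4,2)$, for which Lemma~\ref{lem:gap} gives $s_2=17$, $s_3=22$ and $s_4=21$.

(ii) Let $n=16K$, and take the set $A_K$ of Lemma~\ref{lem:osc}. By that lemma, every $h\in[N-L,N+L]$ with $h+K$ even is a peak. There are at least $L=\lfloor n/960\rfloor$ such indices. By \eqref{eq:embed}, some set of $n$ integers has the same sequence.

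(iii) Let $t$ be large, and apply Lemma~\ref{lem:lift} to $S_t$ with $q=4t$ and $c=\lceil3\log_2t\rceil$. This gives a set $A\subseteq\Z^4$ with $n=20t+8c$ elements. Since $2^c\ge t^3$, we have
\[
(2^c+2n^2)^4=(1+o(1))\,2^{4c}.
\]
Put $h=8t+4c$, so that $h=(2/5+o(1))\,n$. The lower bound in Lemma~\ref{lem:lift} and the first assertion of Lemma~\ref{lem:cavity} give
\[
s_h(A)\ge2^{4c}\abs H .
\]
For the middle index $n/2=10t+4c$, the upper bound in Lemma~\ref{lem:lift} involves only the sets $\Sigma_{h'}(S_t)$ with $\abs{h'-10t}\le4c$. The second assertion of Lemma~\ref{lem:cavity}, with $w=4c$, gives
\[
s_{n/2}(A)\le\Bigl(\frac{47}{48}+o(1)\Bigr)2^{4c}\abs H .
\]
Comparing the two estimates and applying \eqref{eq:embed} finishes the proof.
\end{proof}

\subsection*{Remaining questions.}
We have not tried to optimize the constants $960$ and $48/47$, and we do not know whether $\max_hs_h(A)/s_{\lfloor n/2\rfloor}(A)$ is bounded over all finite sets of integers. Our bound for $n_0(h)$ is also very large. We do not know whether one can take $n_0(h)=O(h)$.

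\end{document}
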